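\documentclass[preprint,aps,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\begin{document}
\title{Gravitational Waves from Self-Gravitating Sources \\ in Gravitational Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We extend the theory of gravitational wave (GW) generation in Gravitational Quantum Field Theory (GQFT) beyond the linear approximation, so that it applies to gravitationally bound sources. With the spin gauge field strength neglected, as in the linear analyses, we reduce the nonlinear field equations to wave equations and derive the leading waveform of every polarization. Gravitational self-interaction produces an antisymmetric stress that emits vector GWs even when the matter has no spin. These waves carry curvature, so an interferometer responds to five polarizations instead of the three found previously. We give the vector waveform for general slowly moving sources and, at second order in Newton's constant, for two-body scattering at any velocity. The known scalar waveform turns out to be the angular average of the complete one, which is nonzero for circular binaries. There is no dipole radiation, and the orbital decay rate of a circular binary is $1+5\gamma_W/[12(1-\gamma_W)]$ times its value in General Relativity. The results also hold in generic three-parameter New General Relativity.
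\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) predicts that gravitational waves (GWs) have two polarizations and that a slowly moving source radiates them through its quadrupole moment. Most alternative theories change one or both predictions, which makes binary systems a natural place to test them~\cite{Will2014,Eardley1973}. A binary is held together by gravity, however, and the stresses of its gravitational field are as large as those of its matter. Its radiation therefore depends on the nonlinear field equations even at leading order~\cite{EW,Will1977}.

Gravitational Quantum Field Theory (GQFT)~\cite{Wu2016,Wu2023} is a gauge theory of the spin symmetry of fermions. Its gravitational variable is the gravigauge field $\chi_\mu^{\ a}$, which is accompanied by a spin gauge field. The linearized equations differ from those of GR through one parameter $\gamma_W$ and admit one scalar, two vector and two tensor waves~\cite{Gao2024}.

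Gao, Huang and Wu~\cite{GHW} studied the generation of these waves in the linear theory. They found that scalar waves are sourced by the trace of the second mass moment and by an antisymmetric stress, that vector waves are sourced only by fermion spin, and that vector waves cause no geodesic deviation. Studies of space-based detectors accordingly use three polarizations~\cite{Xu2025,Xu2026}.

With the spin gauge field strength neglected, GQFT belongs to the three-parameter family called New General Relativity (NGR)~\cite{HS}. The free waves~\cite{HKPU,GSV} and post-Newtonian parameters~\cite{UH} of this family are known. Nashed~\cite{Nashed} recently obtained its linear response to compact sources and the associated fluxes; see also Ref.~\cite{SK}. Radiation from self-gravitating sources was treated by Schweizer, Straumann and Wipf~\cite{SSW} for the subfamily corresponding to $\gamma_W=0$, where it agrees with GR. We know of no such calculation for $\gamma_W\neq0$.

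We carry out that calculation here. Its main outcome is the vector waveform in Eq.~\eqref{SolV}. This wave is generated by the nonlinearity of gravity, requires no spin, and moves the mirrors of an ordinary interferometer. We also complete the scalar waveform of Ref.~\cite{GHW} in Eq.~\eqref{SolS} and obtain the orbital decay for any mass ratio and eccentricity in Eq.~\eqref{Pdot}.

In Sec.~\ref{SecEq} we write the nonlinear equations as wave equations. Sec.~\ref{SecRad} treats the scalar, vector and tensor sectors and the energy loss. Sec.~\ref{SecDet} gives the detector response, and Sec.~\ref{SecConc} discusses the results and their limits. The appendices derive the exact antisymmetric equation, the vector wave from relativistic scattering, the extension to compact bodies, and two auxiliary relations.

\section{Nonlinear Gravitational Field Equations in the GQFT}\label{SecEq}

We use $\eta_{\mu\nu}={\rm diag}(-1,1,1,1)$ and $c=1$, and abbreviate $\gamma\equiv\gamma_W$. The inverse and determinant of the gravigauge field are $\hat\chi_a^{\ \mu}$ and $\chi$. The metric is $\chi_{\mu\nu}=\eta_{ab}\chi_\mu^{\ a}\chi_\nu^{\ b}$, with Ricci scalar $\mathsf R$. Define
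\begin{equation}
F_{abc}=\hat\chi_b^{\ \mu}\hat\chi_c^{\ \nu}(\partial_\mu\chi_{\nu a}-\partial_\nu\chi_{\mu a})\,,\quad
A_{abc}=F_{abc}+F_{bca}+F_{cab}\,,\quad
\kappa_a=\chi^{-1}\partial_\mu(\chi\hat\chi_a^{\ \mu})\,.
\end{equation}

The spin gauge field is absent from the left-hand sides of the equations of Refs.~\cite{Gao2024,GHW}. We work in the corresponding nonlinear sector: its field strength vanishes, and we use the spin gauge symmetry to set the field itself to zero. The gravitational action of Ref.~\cite{Wu2023} is then quadratic in $F_{abc}$. There are three parity-even quadratic invariants, and $\kappa_a\kappa^a$ can be traded for $\mathsf R$ up to a divergence. Hence
\begin{equation}\label{Action}
S=\frac{1}{16\pi\widetilde G_N}\int d^4x\,\chi\left[\mathsf R-\frac{\gamma}{2}F_{abc}F^{abc}-\frac{\lambda}{12}A_{abc}A^{abc}\right]+S_m\,.
\end{equation}
We assume $0<|\gamma|<1$ and $\gamma+\lambda\neq0$. The coupling $\lambda$ will drop out of all the leading waveforms. Unless stated otherwise, matter has no intrinsic spin and couples only to $\chi_{\mu\nu}$. We also introduce
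\begin{equation}
G_T=\frac{\widetilde G_N}{1+\gamma}\,,\qquad G_N=\frac{2(1-\gamma)}{2-\gamma}\,G_T\,,
\end{equation}
where $G_N$ is the measured Newton constant~\cite{Gao2024}.

Write $\chi_{\mu a}=\eta_{\mu a}+f_{\mu a}/2$, with $h_{\mu\nu}=f_{(\mu\nu)}$ and $b_{\mu\nu}=f_{[\mu\nu]}$. Indices on these fields are moved with $\eta_{\mu\nu}$. Collecting all nonlinear terms on the right, we write the field equations as
\begin{equation}\label{Relax}
{\cal L}_{\mu\nu}\equiv E_{\mu\nu}+\gamma(\square f_{\mu\nu}-\partial_\mu\partial^\sigma f_{\sigma\nu})
+\lambda\,\partial^\rho(\partial_\rho b_{\mu\nu}+\partial_\mu b_{\nu\rho}+\partial_\nu b_{\rho\mu})=-16\pi\widetilde G_N\tau_{\mu\nu}\,,
\end{equation}
where
\begin{equation}
E_{\mu\nu}=\square h_{\mu\nu}-2\partial^\sigma\partial_{(\mu}h_{\nu)\sigma}+\partial_\mu\partial_\nu h+\eta_{\mu\nu}(\partial^\rho\partial^\sigma h_{\rho\sigma}-\square h)\,.
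\end{equation}
The source $\tau_{\mu\nu}$ is the matter tensor $T_{\mu\nu}$ plus the nonlinear terms. Since $\partial^\mu{\cal L}_{\mu\nu}$ vanishes identically,
\begin{equation}\label{Cons}
\partial^\mu\tau_{\mu\nu}=0\,.
\end{equation}

Setting $b_{\mu\nu}=0$ and $\tau_{\mu\nu}=T_{\mu\nu}$ gives the equations of Refs.~\cite{Gao2024,GHW}. The condition $b_{\mu\nu}=0$ is not a gauge choice, because the spin gauge freedom has already been used. It makes ${\cal L}_{[\mu\nu]}$ an exact two-form and so requires $\partial_{[\rho}T_{\mu\nu]}=0$. Free Dirac fermions also satisfy $\partial^\mu T_{[\mu\nu]}=0$~\cite{GHW}. Together these conditions give $\square T_{[\mu\nu]}=0$, and by Huygens' principle a solution confined to a bounded region for all time vanishes. Thus $b_{\mu\nu}$ is needed even in the linear theory with a localized spin source, and we retain it.

To separate the equations, define
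\begin{equation}
\varphi=\frac{h}{2+\gamma}\,,\quad H_{\mu\nu}=h_{\mu\nu}-\eta_{\mu\nu}\varphi\,,\quad
W_\nu=\partial^\mu H_{\mu\nu}\,,\quad B_\nu=\partial^\mu b_{\mu\nu}\,,
\end{equation}
so that $H\equiv H^\mu_{\ \mu}=-(2-\gamma)\varphi$. With $C_\nu=(2+\gamma)W_\nu+\gamma B_\nu$, substitution gives
\begin{align}
{\cal L}_{(\mu\nu)}&=(1+\gamma)\square H_{\mu\nu}-\partial_{(\mu}C_{\nu)}+\frac{\eta_{\mu\nu}}{2+\gamma}\partial^\rho C_\rho\,,\\
{\cal L}_{[\mu\nu]}&=(\gamma+\lambda)\square b_{\mu\nu}-\gamma\,\partial_{[\mu}W_{\nu]}-(\gamma+2\lambda)\,\partial_{[\mu}B_{\nu]}\,.\label{Lanti}
\end{align}
An infinitesimal coordinate change $\delta f_{\mu\nu}=\partial_\mu\xi_\nu$ shifts $C_\nu$ by $(1+\gamma)\square\xi_\nu$. We can therefore impose $C_\nu=0$ order by order. In this generalization of the de Donder gauge, the full equations read
\begin{align}
\square H_{\mu\nu}&=-16\pi G_T\,\tau_{(\mu\nu)}\,,\label{WaveH}\\
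(\gamma+\lambda)\square b_{\mu\nu}&=-16\pi\widetilde G_N\tau_{[\mu\nu]}-\frac{2}{\gamma}\left[\gamma+(2+\gamma)\lambda\right]\partial_{[\mu}W_{\nu]}\,.\label{Waveb}
\end{align}
We solve them with no incoming radiation. The gauge condition then follows from Eq.~\eqref{Cons}. Indeed, the divergence of Eq.~\eqref{WaveH} is $\square W_\nu=16\pi G_T\partial^\mu\tau_{[\mu\nu]}$, which implies $\partial^\nu W_\nu=0$. The divergence of Eq.~\eqref{Waveb} then reduces to $\square C_\nu=0$.

We need the nonlinear terms explicitly only in $\tau_{[\mu\nu]}$. Appendix~\ref{AppAnti} shows that the exact antisymmetric equation (cf.\ Ref.~\cite{HS}) is a conservation law,
\begin{equation}\label{Current}
\partial_\mu J^\mu_{\ ab}=0\,,\qquad
J^\mu_{\ ab}=\gamma\chi\left(\kappa_a\hat\chi_b^{\ \mu}-\kappa_b\hat\chi_a^{\ \mu}\right)-(\gamma+\lambda)\chi\hat\chi_c^{\ \mu}A^c_{\ ab}\,,
\end{equation}
and that the linear part of $\partial_\mu J^\mu_{\ ab}$ is $-{\cal L}_{[ab]}$. Let $Z_a^{\ \mu}=\chi\hat\chi_a^{\ \mu}-\delta_a^\mu$, and let the label NL denote the terms of second and higher order in $f_{\mu\nu}$. Then
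\begin{align}
\tau_{[ab]}&=-\frac{1}{16\pi\widetilde G_N}\,\partial_\mu s^\mu_{\ ab}\,,\label{TauAnti}\\
s^\mu_{\ ab}&=2\gamma\left(\kappa_{[a}Z_{b]}^{\ \mu}+\kappa^{\rm NL}_{[a}\delta_{b]}^\mu\right)
-(\gamma+\lambda)\left(Z_c^{\ \mu}A^c_{\ ab}+\delta^\mu_c\,(A^{\rm NL})^c_{\ ab}\right).\label{Defs}
\end{align}

\section{Gravitational Wave Radiation from Self-Gravitating Sources}\label{SecRad}

Place the observer at $r\mathbf n$, and set $u=t-r$, $\ell^\mu=(1,\mathbf n)$ and $P_{ij}=\delta_{ij}-n_in_j$. Let $\epsilon^\mu=(0,\boldsymbol\epsilon)$ be a unit vector orthogonal to $\mathbf n$. A subscript $\ell$, $n$ or $\epsilon$ denotes contraction with that vector. For any field $X$ define
\begin{equation}\label{Bar}
\overline X(u,\mathbf n)=\int d^3y\,X(u+\mathbf n\cdot\mathbf y,\mathbf y)\,,\qquad\text{so that}\qquad
\overline{\partial_\mu X}=-\ell_\mu\,\partial_u\overline X\,.
\end{equation}
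The wave-zone solution of Eq.~\eqref{WaveH} is $H_{\mu\nu}=4G_T\overline\tau_{(\mu\nu)}/r$. We omit time-independent terms in the wave zone, so Eq.~\eqref{Cons} becomes $\ell^\mu\overline\tau_{\mu\nu}=0$.

At order $1/r$ the tidal field is $R_{i00j}=\frac12\partial_u^2\mathsf h_{ij}$, where
\begin{align}
\mathsf h_{ij}&=h_{ij}+n_ih_{0j}+n_jh_{0i}+n_in_jh_{00}\nonumber\\
&=\hat h_{ij}-2\psi P_{ij}+n_ih^V_j+n_jh^V_i+n_in_jh_{\ell\ell}\,.\label{Tidal}
\end{align}
Here $\hat h_{ij}$ is the transverse-traceless part, $\psi=-P^{ij}h_{ij}/4$, and the transverse vector $h^V_i$ has components $h^V_\epsilon=h_{\ell\epsilon}$. In the notation of Ref.~\cite{GHW}, $h^V_i=S_i-\partial_tF_i$. The longitudinal polarization is always absent, since $h_{\ell\ell}=4G_T\overline\tau_{\ell\ell}/r=0$.

We consider an isolated system of mass $m$, size $R$ and internal velocity $v\ll1$ in its center-of-mass frame, with $G_Nm/R={\cal O}(v^2)$ and stresses of order $\rho v^2$. We use the standard post-Newtonian expansion~\cite{EW,WW} at fixed couplings and at a fixed large ratio of $r$ to the wavelength $R/v$. The nonlinear terms start at the square of the Newtonian potential. In the near zone, Eqs.~\eqref{WaveH} and \eqref{Waveb} therefore give
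\begin{equation}\label{Near}
H_{00}=4G_TU+{\cal O}(v^4)\,,\quad H_{0i}=-4G_TU_i+{\cal O}(v^4)\,,\quad H_{ij},\ b_{\mu\nu}={\cal O}(v^4)\,,
\end{equation}
with
\begin{equation}
U=\int d^3y\,\frac{\rho}{|\mathbf x-\mathbf y|}\,,\qquad U_i=\int d^3y\,\frac{\rho v_i}{|\mathbf x-\mathbf y|}\,.
\end{equation}
In particular $h_{00}=2G_NU$, so the motion is Newtonian at leading order.

Two estimates will be used below. First, $s^\mu_{\ ab}={\cal O}(v^4/R)$ in the near zone, and Eqs.~\eqref{TauAnti} and \eqref{Bar} give
\begin{equation}\label{BarAnti}
\overline\tau_{[ab]}=\frac{1}{16\pi\widetilde G_N}\,\partial_u\left(\ell_\mu\overline s^{\,\mu}_{\ ab}\right)={\cal O}(mv^3)\,.
\end{equation}
Second, outside the near zone every time-dependent nonlinear term contains at least one varying multipole moment. The lowest one is ${\cal I}_{ij}=\int d^3y\,\rho\,y_iy_j$. Its interaction with the total mass contributes $G_Nm(v/R)^3{\cal I}_{ij}={\cal O}(mv^5)$ to $\overline\tau_{\mu\nu}$, up to logarithms. This is the usual tail order and is smaller than every term we keep.

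\subsection{Scalar Sector}

The conservation law gives $\overline\tau_{00}=-\overline\tau_{n0}$ and $\overline\tau_{nn}=-\overline\tau_{0n}$. The trace is therefore $\overline\tau^{\mu}_{\ \mu}=P^{ij}\overline\tau_{ij}-2\overline\tau_{[0n]}$. Using $h_{\mu\nu}=H_{\mu\nu}-\eta_{\mu\nu}H/(2-\gamma)$, we find
\begin{equation}\label{GenS}
\psi=\frac{G_N}{2(1-\gamma)r}\left(\gamma P^{ij}\overline\tau_{ij}-4\overline\tau_{[0n]}\right).
\end{equation}
At leading order the retardation across the source can be dropped in $\overline\tau_{(ij)}$. Integrating Eq.~\eqref{Cons} by parts yields
\begin{equation}\label{Virial}
\int d^3y\,\tau_{(ij)}=\frac12\frac{d^2}{dt^2}\int d^3y\,\tau_{00}\,y_iy_j-\frac{d}{dt}\int d^3y\left(y_i\tau_{[0j]}+y_j\tau_{[0i]}\right).
\end{equation}
The last term is at most ${\cal O}(mv^3)$ by Eq.~\eqref{TauAnti}, and $\tau_{00}$ may be replaced by $\rho$ in the first. Hence $\overline\tau_{(ij)}=\ddot{\cal I}_{ij}/2+{\cal O}(mv^3)$, with the gravitational stresses included. Up to relative corrections of order $v$,
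\begin{equation}\label{SolS}
\psi=\frac{\gamma G_N}{4(1-\gamma)r}P^{ij}\ddot{\cal I}_{ij}
=\frac{\gamma G_N}{(1-\gamma)r}\left[\frac16\ddot{\cal I}_{kk}-\frac14n^in^j\ddot Q_{ij}\right],
\end{equation}
where $Q_{ij}={\cal I}_{ij}-\delta_{ij}{\cal I}_{kk}/3$.

The second term is absent from Ref.~\cite{GHW}, although it has the same order as the first. For comparison, take a compact linear source in Eqs.~\eqref{GenS} and \eqref{Virial} and average over $\mathbf n$. At leading order in the long-wavelength expansion this gives
\begin{equation}
\langle\psi\rangle_{\mathbf n}=\frac{G_N}{(1-\gamma)r}\left[\frac\gamma6\ddot{\cal I}_{kk}-\frac23(1+\gamma)\frac{d}{dt}\int d^3y\,y^iT_{[0i]}\right],
\end{equation}
which is exactly the radiative field of Ref.~\cite{GHW}. There the scalar, vector and tensor parts of $T_{\mu\nu}$ are each treated as compactly supported. These parts contain inverse Laplacians and generally extend outside the matter, so that treatment misses the angular dependence. A scalar quadrupole term is also familiar from Brans-Dicke theory~\cite{Will1977}.

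\subsubsection{Binary with Arbitrary Masses and Eccentricity}

For two nonrotating bodies let $m=m_1+m_2$, $\mu=m_1m_2/m$, $\mathbf x_1-\mathbf x_2=R\mathbf N$ with $|\mathbf N|=1$, and $\mathbf V=\mathbf v_1-\mathbf v_2$. Newton's equations give
\begin{equation}\label{Iddot}
\ddot{\cal I}_{ij}=2\mu\left(V_iV_j-\frac{G_Nm}{R}N_iN_j\right),
\end{equation}
and so
\begin{equation}
\psi=\frac{\gamma G_N\mu}{2(1-\gamma)r}\left[V^2-V_n^2-\frac{G_Nm}{R}\left(1-N_n^2\right)\right].
\end{equation}
For a circular orbit we take $\mathbf N=(\cos\Phi,\sin\Phi,0)$ and $\mathbf n=(\sin\iota,0,\cos\iota)$, with the transverse basis $\boldsymbol\epsilon_1=(\cos\iota,0,-\sin\iota)$ and $\boldsymbol\epsilon_2=(0,1,0)$. Since $V^2=G_Nm/R$,
\begin{equation}\label{CircS}
\psi=\frac{\gamma G_N\mu V^2}{2(1-\gamma)r}\sin^2\iota\,\cos2\Phi\,.
\end{equation}
Scalar emission thus does not require an eccentric orbit.

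\subsection{Vector Sector}

The conservation law implies $\overline\tau_{(\ell\epsilon)}=-\overline\tau_{[\ell\epsilon]}$. With Eq.~\eqref{BarAnti}, this gives
\begin{equation}\label{GenV}
h^V_\epsilon=-\frac{4G_T}{r}\,\overline\tau_{[\ell\epsilon]}=-\frac{\partial_u\overline{\cal S}}{4\pi(1+\gamma)r}\,,\qquad
{\cal S}\equiv\ell_\mu\ell^a\epsilon^bs^\mu_{\ ab}\,.
\end{equation}
By the first equality, a vector tidal field requires $\partial^\mu\tau_{[\mu\nu]}\neq0$. This divergence vanishes for the linear source of free Dirac fermions, so their spin produces no such field. We now show that the gravitational field does produce one.

The terms labeled NL in Eq.~\eqref{Defs} do not contribute to ${\cal S}$. The first drops out because $\ell\cdot\ell=\ell\cdot\epsilon=0$, and the second because $A_{abc}$ is totally antisymmetric. Without any approximation,
\begin{equation}\label{ExactS}
{\cal S}=\gamma\left(\kappa_\ell Z_{\epsilon\ell}-\kappa_\epsilon Z_{\ell\ell}\right)-(\gamma+\lambda)Z_{c\ell}A^c_{\ \ell\epsilon}\,.
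\end{equation}
The first-order field of spinless matter has $b_{\mu\nu}=0$ and $W_\nu=0$. At that order,
\begin{equation}\label{First}
\kappa_a=\frac{1+\gamma}{2}\partial_a\varphi\,,\quad Z_{\epsilon\ell}=-\frac12H_{\epsilon\ell}\,,\quad Z_{\ell\ell}=-\frac12H_{\ell\ell}\,,\quad A_{abc}=0\,.
\end{equation}
Hence, to quadratic order in the fields,
\begin{equation}\label{QuadV}
h^V_\epsilon=\frac{\gamma}{16\pi r}\,\partial_u\,\overline{\left(H_{\epsilon\ell}\,\partial_\ell\varphi-H_{\ell\ell}\,\partial_\epsilon\varphi\right)}\,.
\end{equation}

For a slowly moving source, the corrections to Eq.~\eqref{First} are ${\cal O}(v^4)$ in $Z$ and ${\cal O}(v^4/R)$ in $\kappa$ and $A$. Each is multiplied in Eq.~\eqref{ExactS} by at least one Newtonian field, so the error in ${\cal S}$ is ${\cal O}(v^6/R)$. Up to ${\cal O}(v^4)$, Eq.~\eqref{Near} gives
\begin{equation}
\varphi=\frac{4G_TU}{2-\gamma}\,,\qquad H_{\epsilon\ell}=-4G_TU_\epsilon\,,\qquad H_{\ell\ell}=(2-\gamma)\varphi-8G_TU_n\,.
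\end{equation}
The integrand of Eq.~\eqref{QuadV} becomes
\begin{equation}
-\frac{2-\gamma}{2}\,\partial_\epsilon(\varphi^2)-\frac{16G_T^2}{2-\gamma}\left(U_\epsilon\partial_nU-2U_n\partial_\epsilon U\right)+{\cal O}(v^6/R)\,.
\end{equation}
The first term is a derivative along the null plane of integration. It contributes nothing by Eq.~\eqref{Bar}, even with retardation included. The second term is ${\cal O}(v^5/R)$, and its retardation can be neglected. Appendix~\ref{AppRel} evaluates its integral:
\begin{equation}\label{DefY}
\int d^3y\,U_j\partial_iU=-2\pi{\cal Y}_{ij}\,,\qquad
{\cal Y}_{ij}\equiv\int d^3y\,d^3y'\,\rho(\mathbf y)\rho(\mathbf y')\frac{(y-y')_i}{|\mathbf y-\mathbf y'|}\,v_j(\mathbf y)\,.
\end{equation}
Up to relative corrections of order $v$, we obtain our main result,
\begin{equation}\label{SolV}
h^V_i=-\frac{K}{r}\,P_{ij}n_k\frac{d}{du}\left(2{\cal Y}_{jk}-{\cal Y}_{kj}\right),\qquad
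K\equiv\frac{2\gamma G_T^2}{2-\gamma}=\frac{\gamma(1-\gamma/2)}{(1-\gamma)^2}\,G_N^2\,.
\end{equation}
The moment ${\cal Y}_{ij}$ is quadratic in the density and cannot appear in a linear calculation. Its symmetric traceless part radiates with an electric quadrupole pattern and its antisymmetric part with a magnetic dipole pattern. Both amplitudes are of order $\gamma v^2$ relative to the tensor wave. The trace does not radiate, so a spherical source emits no vector wave.

For a binary ${\cal Y}_{ij}=m_1m_2N_iV_j$. Using $\dot{\mathbf N}=(\mathbf V-\dot R\mathbf N)/R$ and $\dot{\mathbf V}=-G_Nm\mathbf N/R^2$, we find
\begin{equation}\label{BinV}
h^V_\epsilon=-\frac{Km_1m_2}{rR}\left[V_\epsilon V_n-\frac{G_Nm}{R}N_\epsilon N_n-\dot R\left(2N_\epsilon V_n-N_nV_\epsilon\right)\right].
\end{equation}
On a circular orbit this reduces to
\begin{equation}\label{CircV}
\left(h^V_1,\ h^V_2\right)=\frac{\gamma}{1-\gamma}\frac{G_T\mu V^4}{r}\,\sin\iota\,\left(\cos\iota\cos2\Phi,\ \sin2\Phi\right).
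\end{equation}
Appendix~\ref{AppPM} evaluates Eq.~\eqref{QuadV} for two-body scattering, with no slow-motion expansion and no division into near and far zones. Its low-velocity limit agrees with Eq.~\eqref{SolV}.

\subsection{Tensor Sector}

Projecting $\overline\tau_{(ij)}=\ddot{\cal I}_{ij}/2$ onto its transverse-traceless part gives
\begin{equation}\label{SolT}
\hat h_{ij}=\frac{2G_T}{r}\left(P_{ik}P_{jl}-\frac12P_{ij}P_{kl}\right)\ddot Q_{kl}\,.
\end{equation}
The tensor formula of Ref.~\cite{GHW} therefore remains valid for gravitationally bound sources. For the circular binary, Eq.~\eqref{Iddot} gives
\begin{equation}\label{CircT}
h_+=-\frac{2G_T\mu V^2}{r}(1+\cos^2\iota)\cos2\Phi\,,\qquad
h_\times=-\frac{4G_T\mu V^2}{r}\cos\iota\,\sin2\Phi\,.
\end{equation}

\subsection{Energy Loss and Orbital Decay}

By Eq.~\eqref{BarAnti}, the fields sourced by $\tau_{[\mu\nu]}$ are suppressed by at least one power of $v$ and do not affect the leading energy flux. Appendix~\ref{AppRel} shows that the remaining fields carry the time-averaged flux
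\begin{equation}\label{Flux}
{\cal F}=\frac{1}{32\pi G_T}\left\langle\dot{\hat h}_{ij}\dot{\hat h}_{ij}-\frac{8(2-\gamma)}{\gamma}\dot\psi^2\right\rangle.
\end{equation}
The scalar wave has positive energy for $\gamma<0$ and negative energy for $\gamma>0$. We insert Eqs.~\eqref{SolS} and \eqref{SolT} and integrate over directions, using the angular average $2Q_{ij}Q_{ij}/15$ of $(n^in^jQ_{ij})^2$. The total power is
\begin{align}
{\cal P}&=\frac{G_T}{5}\left\langle\dddot Q_{ij}\dddot Q_{ij}\right\rangle-\frac{\gamma G_T}{2-\gamma}\left\langle\frac1{30}\dddot Q_{ij}\dddot Q_{ij}+\frac19(\dddot{\cal I}_{kk})^2\right\rangle\nonumber\\
&=\frac{G_N}{1-\gamma}\left\langle\frac15\left(1-\frac{7\gamma}{12}\right)\dddot Q_{ij}\dddot Q_{ij}-\frac{\gamma}{18}(\dddot{\cal I}_{kk})^2\right\rangle.
\end{align}

For a Kepler orbit with semimajor axis $a$ and eccentricity $e$, Peters and Mathews~\cite{PM} found
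\begin{equation}
\frac15\left\langle\dddot Q_{ij}\dddot Q_{ij}\right\rangle=\frac{G_N^3\mu^2m^3}{15a^5}\,\frac{96+292e^2+37e^4}{(1-e^2)^{7/2}}\,.
\end{equation}
Eq.~\eqref{Iddot} gives $\dddot{\cal I}_{kk}=-2G_N\mu m\dot R/R^2$. With $p=a(1-e^2)$, the orbit has $R=p/(1+e\cos\Phi)$, $\dot R=\sqrt{G_Nm/p}\,e\sin\Phi$ and $dt=R^2d\Phi/\sqrt{G_Nmp}$. Averaging over a period yields
\begin{equation}
\left\langle(\dddot{\cal I}_{kk})^2\right\rangle=\frac{G_N^3\mu^2m^3}{2a^5}\,\frac{e^2(4+e^2)}{(1-e^2)^{7/2}}\,.
\end{equation}
As in Ref.~\cite{PM}, we equate ${\cal P}$ to the loss of Newtonian orbital energy. At fixed masses, period $P_b$ and eccentricity,
\begin{equation}\label{Pdot}
\frac{\dot P_b}{\dot P_b^{\rm GR}}=1+\frac{5\gamma}{12(1-\gamma)}\left[1-\frac{e^2(4+e^2)}{96+292e^2+37e^4}\right].
\end{equation}

In scalar-tensor theories, bodies with different binding energies also emit dipole radiation, whose flux is enhanced by $v^{-2}$~\cite{Eardley1975}. Appendix~\ref{AppCompact} shows that the symmetries of Eq.~\eqref{Action} forbid the coupling responsible for it. The binary formulas above thus apply to nonrotating neutron stars as well.

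\section{Gravitational Wave Detection in the GQFT}\label{SecDet}

Spinless test masses follow geodesics of $\chi_{\mu\nu}$. By the geodesic deviation equation, a passing wave changes their separation $D^i$ by $\delta D^i=\mathsf h_{ij}D^j/2$. An interferometer with arms along the unit vectors $\mathbf p$ and $\mathbf q$, short compared with the wavelength, measures the strain
\begin{equation}
h_{\rm det}=\frac12\left(p^ip^j-q^iq^j\right)\mathsf h_{ij}\,.
\end{equation}
We now insert each part of Eq.~\eqref{Tidal}.

\subsection{Scalar Mode}

The scalar wave is a breathing mode, with
\begin{equation}
h_{\rm det}^S=\left(p_n^2-q_n^2\right)\psi\,.
\end{equation}
By Eq.~\eqref{CircS}, a circular binary produces this signal at twice its orbital frequency. The signal is largest for an edge-on orbit, where $|\psi/h_+|=|\gamma|/[2(2-\gamma)]$. This supplies a source model for the breathing-mode searches of Refs.~\cite{Xu2025,Xu2026}.

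\subsection{Vector Mode}

The vector wave shears test masses in the planes containing $\mathbf n$:
\begin{equation}
\delta D_n=\frac12\,\mathbf h^V\!\cdot\mathbf D\,,\qquad\delta D_\epsilon=\frac12h^V_\epsilon D_n\,.
\end{equation}
The resulting strain,
\begin{equation}
h^V_{\rm det}=p_n\,(\mathbf p\cdot\mathbf h^V)-q_n\,(\mathbf q\cdot\mathbf h^V)\,,
\end{equation}
is nonzero for a generic orientation. No coupling to spin is needed.

This is compatible with the analyses of free plane waves. The vector waves of Refs.~\cite{Gao2024,GHW} have $b_{\mu\nu}=0$ and $h^V_i=0$, whereas the wave in Eq.~\eqref{SolV} has $W_\epsilon=-\partial_uh^V_\epsilon\neq0$. This $W_\nu$ drives Eq.~\eqref{Waveb} resonantly, so $b_{\mu\nu}$ acquires a part of order $r^0$ while the tidal field falls as $1/r$. An ansatz with constant plane-wave amplitudes excludes such a solution.

The resonance disappears when $\gamma+(2+\gamma)\lambda=0$. In the usual NGR parameters, Eq.~\eqref{Action} has $c_1=(1+2\gamma+\lambda)/4$, $c_2=(1-\lambda)/2$ and $c_3=-1$, so
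\begin{equation}
2c_1(c_2+c_3)+c_2^2=-\frac12\left[\gamma+(2+\gamma)\lambda\right].
\end{equation}
The vanishing of this combination is the condition for five plane-wave polarizations found in Ref.~\cite{HKPU}. Radiation from a binary has five polarizations whether or not it holds.

\subsection{Tensor Mode}

The tensor response is the same as in GR. Comparing Eqs.~\eqref{CircV} and \eqref{CircT} gives the distance-independent prediction
\begin{equation}
\frac{h^V_2}{h_\times}=-\frac{\gamma V^2\tan\iota}{4(1-\gamma)}\,.
\end{equation}
The Cassini measurement~\cite{Cassini} corresponds to $\gamma=(2.1\pm2.3)\times10^{-5}$~\cite{Gao2024}. For $V=0.3$ and $\iota=45^\circ$ the magnitude of this ratio is therefore below about $2\times10^{-6}$. Existing interferometers have a suitable geometry for the vector wave, but their sensitivity falls far short of its amplitude.

\section{Conclusion and Discussion}\label{SecConc}

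We have derived the leading scalar, vector and tensor waveforms of self-gravitating sources in GQFT, together with the orbital decay of a binary. The tensor formula of the linear theory survives. The scalar formula gains a quadrupole term, which is present for circular orbits. The vector sector changes qualitatively: gravitational self-interaction generates a curvature-carrying wave from matter without spin. All these results depend only on $G_N$ and $\gamma_W$.

Three limitations should be kept in mind. First, we have neglected the dynamics of the spin gauge field, as the linear analyses do. A massive spin gauge field that responds to the gravigauge field could change both sets of results at distances beyond its Compton wavelength. Second, the post-Newtonian expansion and energy balance are used in their usual perturbative sense. We do not claim convergence or stability, and the vector Hamiltonian of generic NGR is unbounded below~\cite{Nashed}. Third, using the waveforms at astronomical distances assumes linear propagation. For $\gamma+(2+\gamma)\lambda\neq0$, the nondecaying part of $b_{\mu\nu}$ does not enter the metric at the orders computed here, but we have not bounded its cumulative effect at higher orders.

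\appendix

\section{The Exact Antisymmetric Equation}\label{AppAnti}

The antisymmetric equation follows from the variation $\delta\chi_{\mu a}=\chi_\mu^{\ b}\theta_{ba}$ with $\theta_{ab}(x)=-\theta_{ba}(x)$. The metric is unchanged, and hence so are $\chi$, $\mathsf R$ and $S_m$. Write $\hat\partial_a=\hat\chi_a^{\ \mu}\partial_\mu$. Apart from rotations of the indices, which cancel in scalars,
\begin{equation}
\delta F_{abc}=\hat\partial_b\theta_{ca}-\hat\partial_c\theta_{ba}\,,\qquad
\delta A_{abc}=2\left(\hat\partial_a\theta_{bc}+\hat\partial_b\theta_{ca}+\hat\partial_c\theta_{ab}\right).
\end{equation}
Therefore
\begin{equation}
\delta(F_{abc}F^{abc})=2\left(A^{cab}-F^{cab}\right)\hat\partial_c\theta_{ab}\,,\qquad
\delta(A_{abc}A^{abc})=12A^{cab}\hat\partial_c\theta_{ab}\,,
\end{equation}
and stationarity of Eq.~\eqref{Action} gives
\begin{equation}
\partial_\mu\left\{\chi\hat\chi_c^{\ \mu}\left[\gamma F^c_{\ ab}-(\gamma+\lambda)A^c_{\ ab}\right]\right\}=0\,.
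\end{equation}
Since $\hat\chi_c^{\ \mu}F^c_{\ ab}=\hat\partial_b\hat\chi_a^{\ \mu}-\hat\partial_a\hat\chi_b^{\ \mu}$, the product rule gives
\begin{equation}
\chi\hat\chi_c^{\ \mu}F^c_{\ ab}=\chi\left(\kappa_a\hat\chi_b^{\ \mu}-\kappa_b\hat\chi_a^{\ \mu}\right)
-\partial_\nu\left[\chi\left(\hat\chi_a^{\ \nu}\hat\chi_b^{\ \mu}-\hat\chi_b^{\ \nu}\hat\chi_a^{\ \mu}\right)\right].
\end{equation}
The last bracket is antisymmetric in $\mu$ and $\nu$, so that term has no divergence. This proves Eq.~\eqref{Current}.

At linear order $\hat\chi_a^{\ \mu}=\delta_a^\mu-f_a^{\ \mu}/2$ and $\chi=1+h/2$, so that
\begin{gather}
Z_a^{\ \mu}=\frac12\left(h\,\delta_a^\mu-f_a^{\ \mu}\right),\qquad
\kappa_a=\frac12\left[(1+\gamma)\partial_a\varphi-W_a+B_a\right],\nonumber\\
A_{abc}=\partial_ab_{bc}+\partial_bb_{ca}+\partial_cb_{ab}\,.
\end{gather}
These relations imply Eq.~\eqref{First}. They also show that the linear part of $-\partial_\mu J^\mu_{\ ab}$, which is $2\gamma\,\partial_{[a}\kappa_{b]}+(\gamma+\lambda)\partial^cA_{cab}$, equals Eq.~\eqref{Lanti}.

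\section{Vector Waves from Scattering at Arbitrary Velocity}\label{AppPM}

Consider small-angle scattering of two masses, the setting of gravitational bremsstrahlung in GR~\cite{KT}. At order $G_N^2$, Eq.~\eqref{QuadV} is exact and may be evaluated on straight worldlines with four-velocities $u_A^\mu$, $A=1,2$. The first-order fields are
\begin{equation}
H_{\mu\nu}=4G_T\sum_Am_Au_{A\mu}u_{A\nu}\phi_A\,,\qquad\varphi=\frac{4G_T}{2-\gamma}\sum_Am_A\phi_A\,,
\end{equation}
where $\phi_A$ is the inverse distance from body $A$ in its rest frame. The nonlinear source falls as $r^{-4}$, so the result holds as $r\to\infty$ at fixed $u$.

On the null plane $t=u+\mathbf n\cdot\mathbf y$, use coordinates $\mathbf y=\mathbf y_\perp+y_s\mathbf n$, in which $\partial_\ell=\partial_s$. Let $\mathbf z_A(u)$ be the point where worldline $A$ crosses the plane, and set
\begin{equation}
\omega_A=-\ell\cdot u_A\,,\qquad\mathbf w_A=\frac{\mathbf u_{A\perp}}{\omega_A}\,,\qquad
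{\cal D}_A=\boldsymbol\epsilon\cdot\nabla_\perp+(\boldsymbol\epsilon\cdot\mathbf w_A)\,\partial_s\,.
\end{equation}
With $\mathbf d=\mathbf y-\mathbf z_A$, we have $\phi_A=[\mathbf d_\perp^2+\omega_A^2(d_s-\mathbf w_A\cdot\mathbf d_\perp)^2]^{-1/2}$. Eq.~\eqref{QuadV} becomes
\begin{equation}
h^V_\epsilon=-\frac{K}{2\pi r}\,\partial_u\sum_{A,B}m_Am_B\,\omega_B^2\int d^3y\,\phi_B\,{\cal D}_B\phi_A\,.
\end{equation}
The terms with $A=B$ are total derivatives and drop out. The others converge absolutely at large $|\mathbf y|$ after differentiation in $u$.

A linear change of variables turns $\phi_A$ into a Coulomb potential. Its Fourier transform with respect to $\mathbf d$ is therefore $4\pi/(\omega_A{\cal Q}_A)$, where ${\cal Q}_A=|\mathbf k_\perp+k_s\mathbf w_A|^2+k_s^2/\omega_A^2$. We combine the two denominators with a Feynman parameter $x$:
\begin{gather}
x{\cal Q}_1+(1-x){\cal Q}_2=|\mathbf k_\perp+k_s\mathbf w|^2+\beta k_s^2\,,\nonumber\\
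\mathbf w=x\mathbf w_1+(1-x)\mathbf w_2\,,\qquad
\beta=\frac{x}{\omega_1^2}+\frac{1-x}{\omega_2^2}+x(1-x)|\mathbf w_1-\mathbf w_2|^2\,.
\end{gather}
Next we change variables to $(\mathbf k_\perp+k_s\mathbf w,\sqrt\beta\,k_s)$. The inverse Fourier transform of $|\mathbf k|^{-4}$ is $-|\mathbf y|/8\pi$, up to a constant that the derivative removes. With $\boldsymbol\Delta=\mathbf z_1-\mathbf z_2$, this gives
\begin{gather}
\int d^3y\,\phi_2\,\partial_i\phi_1=-\int d^3y\,\phi_1\,\partial_i\phi_2=\frac{2\pi}{\omega_1\omega_2}\frac{\partial{\cal R}}{\partial\Delta^i}\,,\nonumber\\
{\cal R}(\boldsymbol\Delta)=\int_0^1\frac{dx}{\beta}\sqrt{\beta\boldsymbol\Delta_\perp^2+(\Delta_s-\mathbf w\cdot\boldsymbol\Delta_\perp)^2}\,.
\end{gather}
The vector waveform at order $G_N^2$, for any velocities, is thus
\begin{equation}
h^V_\epsilon=\frac{Km_1m_2}{r}\,\frac{d}{du}\left[\left(\frac{\omega_1}{\omega_2}{\cal D}_1-\frac{\omega_2}{\omega_1}{\cal D}_2\right){\cal R}(\boldsymbol\Delta)\right],
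\end{equation}
where ${\cal D}_A$ now acts on $\boldsymbol\Delta$. At low velocity ${\cal R}\to|\boldsymbol\Delta|=R$, and the operator in parentheses tends to $V_\epsilon\partial_s-2V_n\partial_\epsilon$. The square bracket becomes $N_nV_\epsilon-2N_\epsilon V_n$, in agreement with Eq.~\eqref{SolV}.

\section{Strongly Self-Gravitating Bodies}\label{AppCompact}

A nonrotating spherical body of size $L\ll R$ is described by a worldline action containing every term allowed by the symmetries~\cite{GR}. These symmetries are coordinate transformations, constant Lorentz transformations of the index $a$, parity and time reversal.

Without derivatives, the only available quantity is $u^a=\chi_\mu^{\ a}dx^\mu/d\tau$, and its only invariant is $u_au^a=-1$. The leading action is therefore $-m_A\int d\tau$ with a constant $m_A$, whatever the binding energy. There is no analogue of the field-dependent mass that causes dipole radiation in scalar-tensor theories~\cite{Eardley1975}. This agrees with the absence of the Nordtvedt effect in the weak-field limit~\cite{UH}.

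With one derivative, the only invariants are $\kappa_au^a$ and $\varepsilon^{abcd}A_{abc}u_d$. The first is odd under time reversal and the second under parity, so neither appears. Terms with two derivatives have coefficients of order $m_AL^2$ by dimensional analysis. They contribute at most $mv^2L^2/R^2$ to the time-dependent part of $\overline\tau_{\mu\nu}$. For a compact body $L={\cal O}(G_Nm)$, so this contribution is ${\cal O}(mv^6)$.

The scalar and tensor waves arise from terms of order $mv^2$ in $\overline\tau_{\mu\nu}$, and the vector wave from terms of order $mv^4$. Compact bodies therefore act as minimally coupled point masses in all three.

\section{Proof of Two Useful Relations}\label{AppRel}

\subsection{The Potential Integral}

Let $X(\mathbf y)=\int d^3y'\rho(\mathbf y')|\mathbf y-\mathbf y'|$, so that $\nabla^2X=2U$. In the center-of-mass frame $U_j={\cal O}(|\mathbf y|^{-2})$, while $\partial_iX={\cal O}(1)$. Green's identity thus has no surface term, and
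\begin{equation}
\int d^3y\,U_j\partial_iU=\frac12\int d^3y\,(\nabla^2U_j)\,\partial_iX=-2\pi\int d^3y\,\rho v_j\,\partial_iX=-2\pi{\cal Y}_{ij}\,.
\end{equation}
This proves Eq.~\eqref{DefY}.

\subsection{The Energy Flux}

For $b_{\mu\nu}=0$, and with $h_\nu\equiv\partial^\mu h_{\mu\nu}$, the quadratic Lagrangian of Eq.~\eqref{Action} is
\begin{equation}
L_2=\frac{1}{64\pi\widetilde G_N}\left[-(1+\gamma)\partial_\rho h_{\mu\nu}\partial^\rho h^{\mu\nu}+(2+\gamma)h_\nu h^\nu-2h^\nu\partial_\nu h+\partial_\nu h\,\partial^\nu h\right].
\end{equation}
The Noether energy flux is $\dot h_{\alpha\beta}\,\partial L_2/\partial(\partial_ih_{\alpha\beta})$. At leading order $W_\nu=0$, so $h_\nu=\partial_\nu\varphi$, while $h=(2+\gamma)\varphi$ by definition. In the wave zone $\partial_\mu=-\ell_\mu\partial_u$, and the radial flux becomes
\begin{equation}\label{FluxH}
{\cal F}=\frac{1}{32\pi G_T}\left\langle\dot h_{\mu\nu}\dot h^{\mu\nu}-(2+\gamma)\dot\varphi^2\right\rangle
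=\frac{1}{32\pi G_T}\left\langle\dot H_{\mu\nu}\dot H^{\mu\nu}-(2-\gamma)\dot\varphi^2\right\rangle.
\end{equation}
Since $\ell^\mu\dot H_{\mu\nu}=0$, only components transverse to $\mathbf n$ survive in the contraction and in the trace. Hence
\begin{equation}
\dot H_{\mu\nu}\dot H^{\mu\nu}=\dot{\hat h}_{ij}\dot{\hat h}_{ij}+\frac12(2-\gamma)^2\dot\varphi^2\,,\qquad
\dot\psi=-\frac14\left(\dot H+2\dot\varphi\right)=-\frac\gamma4\,\dot\varphi\,.
\end{equation}
Substituting both relations into Eq.~\eqref{FluxH} gives Eq.~\eqref{Flux}.

\end{document}
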